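\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\Gamma}

\title{The chromatic knight move from one vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the knight move theorem of
M.~Chmutov, S.~Chmutov and Y.~Rong. For a connected graph $\G$ with $n$
vertices, the theorem says that the rational chromatic cohomology lies on the
diagonals $i+j=n$ and $i+j=n-1$, and that Lee's map gives isomorphisms
$H^{i,n-i}(\G)\cong H^{i+1,n-i-2}(\G)$, except at $i=0$ when $\G$ is
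bipartite. We show that each of certain truncations of the Lee complex has
cohomology in at most one dimension. The two diagonals and the isomorphisms
are then read off from one exact sequence. The proof has a single induction,
in which bipartiteness plays no role, and it uses no spectral sequence.
\end{abstract}

\section*{Introduction}

Helme-Guizon and Rong \cite{HGR} attached to a graph a bigraded cohomology
which is related to the chromatic polynomial as Khovanov cohomology
\cite{Kh1} is to the Jones polynomial. Chmutov, Chmutov and Rong \cite{CCR}
found its structure over $\Q$: for a connected graph it consists of pairs of
isomorphic groups a knight move apart, together with two unpaired classes if
the graph is bipartite.

Their proof follows Lee \cite{Lee} in deforming the differential $d$ to
$\Phi+d$, and it has three parts. One induction on edges confines the
cohomology of $d$ to two diagonals \cite{HGPR}. A second induction computes
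the cohomology of $\Phi+d$, by examining which of $\G$, $\G-e$, $\G/e$ are
bipartite. A spectral sequence then compares the two answers. Lowrance and
Sazdanovi\'c \cite{LS} take the same three steps modulo an odd prime. The
preprint \cite{Zh} obtains the two diagonals from spanning trees and keeps
the spectral sequence. There are also broken circuit and spanning tree
models of the complex \cite{CS,BCDP}, which we shall not need.

We work instead with the complexes
$F_j=C^{*,j}\oplus C^{*,j-2}\oplus\cdots$, with differential $\Phi+d$. Our
main step, Theorem~\ref{vanish}, is that for $j\leqslant n-1$ the cohomology
of $F_j$ can be nonzero only in dimension $n-1-j$. For $j=n-1$ this is seen
directly from the $2$-colorings of the graph. For smaller $j$ it follows by
deletion and contraction. This induction is no longer than the one used for
the two diagonals alone, but it gives the whole theorem, because the two ends
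of a knight move turn out to be copies of the same cohomology group of the
same $F_j$. Beyond linear algebra, we use only the long exact sequence of a
subcomplex.

Several ingredients are borrowed. The map $\Phi$ is Lee's, as adapted to
graphs in \cite{CCR}. The splitting by colorings in
Proposition~\ref{split} is the graph version of the approach to Lee's theory
of Bar-Natan and Morrison \cite{BNM} (see also \cite{Weh}); such an
adaptation was proposed in \cite{CCR}. Separating the degrees by parity goes
back to Rasmussen \cite{Ras}, and appears for graphs in \cite{Zh}. The $F_j$
are the homogeneous parts of the deformation $x^2=t$, familiar for links from
\cite{Kh2}. The three cases of our induction are those used for $d$ in
\cite{HGR,HGPR}. What is new, as far as we know, is Theorem~\ref{vanish} and
the deduction of the knight move from it.

\section{Definitions}\label{s:def}

Graphs are finite and nonempty, and may have loops and multiple edges. A
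graph with a loop is not bipartite. Let $\G$ be a graph with $n$ vertices
and with ordered edges. A \emph{state} is a set $s$ of edges, viewed as a
subgraph on all $n$ vertices. An \emph{enhanced state} $S$ is a state with a
label $1$ or $x$ on each component. Its \emph{dimension} is $|s|$, and its
\emph{degree} is the number of labels $x$. Let $C^{i,j}$ be the $\Q$-vector
space with basis the enhanced states of dimension $i$ and degree $j$, and let
$C=\bigoplus C^{i,j}$. Note that $C^{i,j}=0$ unless $0\leqslant j\leqslant n$.

For an edge $e\notin s$, let $S_e$ be obtained from $S$ by adding $e$. If $e$
merges two components, their labels are multiplied in $\Q[x]/(x^2)$, so that
$S_e=0$ when both are $x$. All other labels are kept. Put
$$dS=\sum_{e\notin s}(-1)^{\nu(s,e)}S_e,\qquad
  \nu(s,e)=\#\{f\in s: f<e\}.$$
The \emph{chromatic cohomology} is $H^{i,j}(\G)=H^i(C^{*,j},d)$.

If a state is written as the exterior product of its edges in increasing
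order, then $e\wedge s=(-1)^{\nu(s,e)}(s\cup e)$. Reordering the edges
therefore only changes the signs of basis vectors. The same holds for the map
$\Phi$ below, so we may choose the order freely.

\section{The differential $\Phi+d$}

\begin{defin}
Let $\Phi\colon C^{i,j}\to C^{i+1,j-2}$ be given by
$\Phi S=\sum_e(-1)^{\nu(s,e)}S'_e$. Here $e$ runs over the edges joining two
different components that are both labeled $x$, and $S'_e$ is obtained by
adding $e$ and labeling the merged component $1$. We write $D=\Phi+d$.
\end{defin}

Thus $D$ is defined by the same rule as $d$, with $x^2=1$ in place of
$x^2=0$.

A \emph{coloring} is any map $c$ from the vertices to $\{1,-1\}$. Let $M(c)$
be the set of edges whose ends have the same color. The coloring is
\emph{proper} if $M(c)$ is empty. Let $\Lambda_c$ be the exterior algebra
generated by $M(c)$, and put $\omega_c=\sum_{e\in M(c)}e$.

\begin{prop}\label{split}
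There is an isomorphism $C\cong\bigoplus_c\Lambda_c$, taking dimension to
exterior degree, under which $D$ acts on $\Lambda_c$ as left multiplication
by $\omega_c$.
\end{prop}

\begin{proof}
For a state $s$, let $X_s$ be the set of colorings with $s\subseteq M(c)$,
that is, the colorings constant on each component of $s$. Identify an
enhanced state over $s$ with the function
$$X_s\to\Q,\qquad c\mapsto\prod_{K\text{ labeled }x}c(K).$$
The functions $1$ and $x$ form a basis of the functions of one variable
$x=\pm1$. Taking tensor products over the components, we see that the
enhanced states over $s$ form a basis of the functions on $X_s$. Since
$c(K)^2=1$, adding $e$ by the rule $x^2=1$ is restriction from $X_s$ to
$X_{s\cup e}$.

Let $[s,c]$ be the indicator function of the point $c\in X_s$. These
functions form another basis of $C$, and
$$D[s,c]=\sum_{e\in M(c)\setminus s}(-1)^{\nu(s,e)}[s\cup e,c].$$
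Now send $[s,c]$ to the monomial $s\in\Lambda_c$.
\end{proof}

In particular $D^2=0$. Separating degrees gives
$d^2=\Phi d+d\Phi=\Phi^2=0$, so $\Phi$ induces maps
$H^{i,j}(\G)\to H^{i+1,j-2}(\G)$.

\section{Cohomology of $\Phi+d$ and of its truncations}

\begin{prop}\label{lee}
The cohomology of $(C,D)$ is concentrated in dimension $0$, where it has a
basis consisting of the $[\varnothing,c]$ with $c$ proper.
\end{prop}

\begin{proof}
If $c$ is proper, then $\Lambda_c=\Q$. Otherwise $\omega_c\neq0$, and
exterior multiplication by a nonzero vector is exact.
\end{proof}

\subsection*{Truncated complexes}

For each integer $j$, define the subcomplex
$$F_j=F_j(\G)=C^{*,j}\oplus C^{*,j-2}\oplus C^{*,j-4}\oplus\cdots$$
of $(C,D)$. Then $F_j=0$ for $j<0$, and $C=F_n\oplus F_{n-1}$. The last two
summands are the eigenspaces of the involution induced by $c\mapsto-c$,
because it multiplies an enhanced state of degree $j$ by $(-1)^j$.

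Let $\G$ be connected. Put $b=1$ if $\G$ is bipartite and $b=0$ if it is
not. There are $2b$ proper colorings, and when $b=1$ the involution exchanges
them. So Proposition~\ref{lee} gives
\begin{equation}\label{top}
H^0(F_j)\cong\Q^b,\qquad H^i(F_j)=0\ \text{ for }i\neq0
\qquad\qquad(j=n-1,\ n).
\end{equation}

\begin{theorem}\label{vanish}
If $\G$ is connected with $n$ vertices and $j\leqslant n-1$, then
$H^i(F_j(\G))=0$ unless $i+j=n-1$.
\end{theorem}

\begin{proof}
We use induction on the number of edges, for all $j$ at once. The case $j<0$
is trivial and the case $j=n-1$ is \eqref{top}. So assume
$0\leqslant j\leqslant n-2$; in particular, $\G$ has an edge.

Take any edge $e$ and put it last in the order. The enhanced states
containing $e$ span a subcomplex of $F_j(\G)$, which is $F_j(\G/e)$ with
dimensions raised by one. The quotient is $F_j(\G-e)$. Hence there is a long
exact sequence
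$$\cdots\xrightarrow{\gamma}H^{i-1}(F_j(\G/e))\to H^i(F_j(\G))\to
H^i(F_j(\G-e))\xrightarrow{\gamma}H^i(F_j(\G/e))\to\cdots,$$
where $\gamma$ is induced, up to sign, by adding $e$ and contracting it.

\smallskip
\emph{Case A: $\G$ has a loop $e$.} Then $\G/e=\G-e$ and
$\gamma=\pm\mathrm{id}$, so $F_j(\G)$ is acyclic.

\smallskip
\emph{Case B: $\G$ has no loop, and has an edge $e$ on a cycle.} The graphs
$\G-e$ and $\G/e$ are connected, with $n$ and $n-1$ vertices. Since
$j\leqslant n-2$, the induction hypothesis applies to both. It says that both
neighbors of $H^i(F_j(\G))$ in the sequence vanish unless $i+j=n-1$.

\smallskip
\emph{Case C: $\G$ is a tree.} Let $e$ be the edge at a leaf $v$. Then $\G-e$
is $\G/e$ together with the isolated vertex $v$. According as $v$ is labeled
$1$ or $x$, we have a splitting of complexes
$$F_j(\G-e)=F_j(\G/e)\oplus F_{j-1}(\G/e),$$
and $\gamma=\pm\mathrm{id}$ on the first summand. So $\gamma$ is onto in
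every dimension, and
$H^i(F_j(\G))\cong\Ker\gamma\cong H^i(F_{j-1}(\G/e))$. By induction this
vanishes unless $i+(j-1)=n-2$.
\end{proof}

\section{The knight move}

\begin{theorem}[Chmutov, Chmutov and Rong]\label{knight}
Let $\G$ be a connected graph with $n$ vertices.
\begin{enumerate}
\item $H^{i,j}(\G)=0$ unless $i+j=n-1$ or $i+j=n$.
\item For $i\geqslant0$, the map
$\Phi\colon H^{i,n-i}(\G)\to H^{i+1,n-i-2}(\G)$ is an isomorphism, except when
$\G$ is bipartite and $i=0$. In that case it is onto, with kernel of
dimension one.
\item The remaining group $H^{0,n-1}(\G)$ is $\Q$ if $\G$ is bipartite, and
$0$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
There are no cochains of degree above $n$, so let $j\leqslant n$. Consider
the exact sequence of complexes
$$0\to F_{j-2}\to F_j\to(C^{*,j},d)\to0.$$
By Theorem~\ref{vanish}, $F_{j-2}$ can have cohomology only in dimension
$n+1-j$. The complex $F_j$ has none there, by Theorem~\ref{vanish} if $j<n$
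and by \eqref{top} if $j=n$. So the inclusion is zero on cohomology, and we
get short exact sequences
\begin{equation}\label{ses}
0\to H^i(F_j)\xrightarrow{\ \pi\ }H^{i,j}(\G)\xrightarrow{\ \delta\ }
H^{i+1}(F_{j-2})\to0.
\end{equation}
The left term vanishes unless $i+j=n-1$ or $(i,j)=(0,n)$. The right term
vanishes unless $i+j=n$. This proves part~1. It also shows that $\pi$ is an
isomorphism when $i+j=n-1$, which with \eqref{top} gives part~3.

Now let $i+j=n$, and consider the composite
$$H^{i,j}(\G)\xrightarrow{\ \delta\ }H^{i+1}(F_{j-2})
\xrightarrow[\cong]{\ \pi\ }H^{i+1,j-2}(\G).$$
If $z\in C^{i,j}$ and $dz=0$, then $\delta[z]$ is represented by
$Dz=\Phi z$, which is homogeneous of degree $j-2$. So the composite is
$\Phi$. By \eqref{ses} it is onto, and its kernel is $H^i(F_j)$. This kernel
is $0$ for $i>0$, and $\Q^b$ for $i=0$.
\end{proof}

In \cite{CCR} the theorem is also stated in a filtered form, which we now
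recover. Let $H_D^{i,\leqslant j}$ be the image in $H^i(C,D)$ of the
cohomology of $\bigoplus_{k\leqslant j}C^{*,k}=F_j\oplus F_{j-1}$.

\begin{cor}
For a connected graph $\G$ and all $i,j$,
$$H_D^{i,\leqslant j}\big/H_D^{i,\leqslant j-1}\ \cong\
\frac{\Ker\bigl(\Phi\colon H^{i,j}(\G)\to H^{i+1,j-2}(\G)\bigr)}
     {\Ima\bigl(\Phi\colon H^{i-1,j+2}(\G)\to H^{i,j}(\G)\bigr)}.$$
\end{cor}

\begin{proof}
By Theorem~\ref{knight}, the right side is $\Q^b$ at $(0,n-1)$ and $(0,n)$,
and zero elsewhere. We saw that $F_k\subseteq F_{k+2}$ is zero on cohomology
for $k\leqslant n-2$. Hence $H_D^{i,\leqslant j}$ is $0$ for
$j\leqslant n-2$, is $H^i(F_{n-1})$ for $j=n-1$, and is
$H^i(F_{n-1})\oplus H^i(F_n)$ for $j\geqslant n$. Now apply \eqref{top}.
\end{proof}

\section{Applications}

Both results of this section are known. We include them because they follow
at once from the proof above.

\subsection{The Poincar\'e polynomial}

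Write the chromatic polynomial as $P_\G(1+q)=\sum_jp_jq^j$. The following is
a form of the formula in \cite{CCR}.

\begin{cor}\label{poincare}
Let $\G$ be connected with $n$ vertices, and put
$\beta_j=(-1)^{n-1-j}(p_j+p_{j-2}+\cdots)$. Then
$$\sum_{i,j}t^iq^j\dim H^{i,j}(\G)
 =b\,(q^{n-1}+q^n)+(t+q^2)\sum_{j=0}^{n-2}\beta_j\,t^{n-2-j}q^j.$$
\end{cor}

\begin{proof}
By inclusion--exclusion, $P_\G(\lambda)=\sum_s(-1)^{|s|}\lambda^{k(s)}$, where
$k(s)$ is the number of components of $s$. So $p_j$ is the Euler
characteristic of $C^{*,j}$, and $p_j+p_{j-2}+\cdots$ is that of $F_j$. For
$j\leqslant n-2$, Theorem~\ref{vanish} then gives
$\dim H^{n-1-j}(F_j)=\beta_j$. By \eqref{ses}, this group contributes once in
bidegree $(n-1-j,\,j)$ and once in bidegree $(n-2-j,\,j+2)$. The only other
contributions are $H^0(F_{n-1})$ and $H^0(F_n)$.
\end{proof}

\subsection{Odd characteristic}

The only property of the field $\Q$ that we used is that $1\neq-1$. Thus
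Theorem~\ref{knight} and Corollary~\ref{poincare} hold over every field of
characteristic other than $2$, with the same Betti numbers. By the universal
coefficient theorem, the integral chromatic cohomology of a connected graph
has no torsion of odd order. This was first proved by Lowrance and
Sazdanovi\'c \cite{LS}.

\end{document}
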